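\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\HUR}{\mathrm{HUR}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hurwitz spaces with few simple branch points]{Factorizations in
symmetric groups and Hurwitz spaces with few simple branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hurwitz space of degree $d$ coverings of $\mathbb P^1$ with
Galois group $\Sd$ and fixed ramification type. It is proved that this
space is non-empty and irreducible if the total ramification is even and
there are at least $f/2+80$ simple branch points, where $f$ is the number
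of unramified points in any four other fibres. Thus a bounded number of
simple branch points suffices, in every degree, as soon as four fibres
have no unramified points. A bound independent of $d$ is also obtained for
three uniformly ramified fibres whose indices are those of a cyclic
covering.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\HUR_{d,t}^{\Sd}(\mathbb P^1)$ be the Hurwitz space of degree $d$
coverings of the complex projective line with Galois group $\Sd$ and with a
fixed collection $t$ of cycle types of local monodromies. It is irreducible
if all branch points are simple (\cite{Cl}, \cite{Hu}), and also if at most
two of them are not simple (\cite{W}). With three or more special fibres it
can be reducible, as one sees already for coverings with three branch
points. Kulikov \cite{Ku} proved that irreducibility is restored when $t$
contains at least $3(d-1)$ transpositions. Related stabilization theorems
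can be found in \cite{F-V}, \cite{Ka}, \cite{Ku2}, \cite{Kh-Ku}; in all of
them the required number of branch points grows with the degree. (For
coverings of genus zero with a single ramification point in each branch
fibre, see \cite{L-O}.)

On the other hand, by the theorem of Gabai and Kazez \cite{G-K}, simple
coverings with Galois group $\Sd$ of a curve of positive genus form an
irreducible family, however small the number of branch points is compared
with $d$. The aim of this article is to show that a similar phenomenon
occurs over $\mathbb P^1$. We prove that \emph{the space
$\HUR_{d,t}^{\Sd}(\mathbb P^1)$ is irreducible if $t$ contains four cycle
types having altogether $f$ fixed points and, besides them, at least
$f/2+80$ transpositions} (Theorem \ref{H1}). Nothing is assumed about the
remaining fibres or about the genus. For $f=0$ the bound is an absolute
constant, and for an arbitrary type it is at most $2d+80$. We also prove
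that \emph{$26$ transpositions suffice if there are exactly three special
fibres, all ramification indices in the $j$-th of them are equal to $n_j$,
and $(n_1,n_2,n_3)$ are the indices of a cyclic covering} (Theorem
\ref{H2}).

Together these results give an analogue of the Gabai -- Kazez Theorem, from
$80$ simple branch points on, for all spheres with cone points except the
triangle orbifolds having no smooth cyclic covering. We do not settle these
exceptional cases, and so it remains open whether an absolute constant
suffices for all types. The constants $80$ and $26$ have not been
optimized.

In section 1, the uniqueness of a factorization is reduced to two
statements: the existence of a redundant pair of equal transpositions, and
the connectedness of a certain set of tuples of permutations. The use of
such pairs goes back to \cite{Cl} and is central in \cite{G-K} and
\cite{Ku}.

In section 2, both statements are proved for four special factors. As in
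Gabai's proof of the simple loop theorem \cite{G}, we look at the monodromy
along a simple closed curve in the base. We make one of its cycles as long
as possible and cut the covering along this cycle.

In section 3, three special factors are treated by lifting them to the
affine symmetric group. The arithmetic condition on $(n_1,n_2,n_3)$ is due
to Harvey \cite{Har}. Under this condition, the existence of one pair of
equal transpositions is in substance the simple loop theorem of Faraco and
Gupta \cite[Theorem B(iv)]{F-G}, deduced by them from a theorem of Hass
\cite{Ha}. We need a version with control of lengths. It is proved by an
argument modelled on the exchange condition in Coxeter groups and on the
moves of permutation charts (\cite{C-K}).

In section 4, the results are translated into the language of Hurwitz
spaces.

\section{Words and moves}

\subsection{Basic notations and definitions}
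Permutations act from the right on a finite set $\Omega$, usually on
$I_d=\{1,\dots,d\}$, $d\geq 2$. We put $g^h=h^{-1}gh$. Fixed points are
counted as cycles, and $l_t(g)$ is $|\Omega|$ minus the number of cycles of
$g$. Cycles and transpositions are often regarded as subsets of $\Omega$.

The \emph{factorization semigroup} $\Sigma_d$ has generators $x_g$,
$g\in\Sd$, and relations $x_g\cdot x_h=x_h\cdot x_{g^h}$, the generator
$x_{\one}$ being neutral. An element $s=x_{g_1}\cdots x_{g_n}$ has a
\emph{product} $\alpha(s)=g_1\cdots g_n$, a \emph{group}
$G_s=\langle g_1,\dots,g_n\rangle$, and a \emph{type}, which is the
collection of cycle types of its non-trivial factors.

By a \emph{word} we mean a finite sequence of permutations, called
\emph{letters}, each of which is declared to be either \emph{special} or
\emph{mobile}. Special letters are arbitrary. Mobile letters are
transpositions, and their number in a word $w$ is denoted by $k(w)$. A
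\emph{move} replaces two adjacent letters $g,h$, at least one of which is
mobile, by $h,g^h$ or by $ghg^{-1},g$; a conjugated letter keeps its
status. We write $w\sim w'$ if the words are related by moves. Equivalent
words define the same element of $\Sigma_d$, and hence have the same
product $\alpha(w)$ and group $G_w$. The \emph{orbits} of $w$ are those of
$G_w$, and $w$ is \emph{transitive} if there is only one orbit. Moves
performed on the restriction of $w$ to a union of orbits extend to $w$.

Moves preserve the order of the special letters. A mobile letter can be
brought to any place in two ways. It can be \emph{carried}: then it does
not change, and the letters which it passes are conjugated by it. Or it can
be \emph{slid}: then all other letters remain unchanged.

A \emph{square} $\tau^2$ is a pair of equal adjacent mobile letters. Up to
equivalence, a square commutes with each letter $g$, and also
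$\tau^2g\sim g(\tau^g)^2$. Therefore
\begin{equation}\label{sq}
w\,\tau^2\sim w\,(\tau^g)^2\quad\text{for all } g\in G_w.
\end{equation}
We say that $w$ has a \emph{redundant square} if $w\sim w'\tau^2$ with
$\tau\in G_{w'}$.

A transitive word $w$ defines a connected covering $X_w\to\mathbb P^1$
whose local monodromies are the letters of $w$ and, at infinity,
$\alpha(w)^{-1}$. Its genus $g(w)$ is given by
\begin{equation}\label{RH}
2g(w)-2=-2|\Omega|+\sum_{\sigma\ \mathrm{special}}l_t(\sigma)+k(w)
+l_t(\alpha(w)).
\end{equation}

We use the following two standard facts (see \cite[Theorems 2.1, 2.2 and
Propositions 1.1, 2.2]{Ku}).

\begin{claim}\label{known}
$(i)$ Let $r(\pi)$ be a factorization of $\pi$ into $l_t(\pi)$
transpositions. Its orbits are the cycles of $\pi$. Any word of mobile
letters with product $\pi$ is equivalent to $r(\pi)$ followed by squares.

$(ii)$ If $\alpha(s)=\one$ and $G_s=\Sd$, then $s\in\Sigma_d$ is invariant
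under simultaneous conjugation.
\end{claim}

\begin{lem}\label{rot}
Append the special letter $\alpha(w)^{-1}$ to a word $w$. If the result is
equivalent to $w_1\beta w_2$, where $\beta$ is the last special letter,
then $w_2w_1$ is equivalent to a simultaneous conjugate of $w$.
\end{lem}

\proof Only moves involving $\beta$ have to be examined. Such a move, or
its inverse, changes $w_2w_1=v\tau$ into $\tau^{\beta}v$ or into $\tau v$.
The first word is equivalent to $v\tau$, since $\alpha(v)\tau\beta=\one$.
For the second one we have $(\tau v)^{\tau}\sim v\tau$. \qed

\subsection{The group generated by mobile letters}
Denote by $E_w$ the group generated by the mobile letters of all words
equivalent to $w$. In the next lemma the mobile letters may be arbitrary
permutations.

\begin{lem}\label{normal}
$E_w$ is a normal subgroup of $G_w$.
\end{lem}

\proof Put $E=E_w$. Let $\sigma$ be the $j$-th special letter and $\tau$ a
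mobile letter of a word equivalent to $w$. Carry $\tau$ to the place
immediately on the left of $\sigma$ and then slide it one place to the
right. It becomes $\tau^{\sigma}$ or $(\tau^{\sigma})^{\tau}$, according to
the side from which it came. In both cases $\tau^{\sigma}\in E$, that is,
$\tau\in\sigma E\sigma^{-1}$.

A move can change $\sigma$ only by conjugating it by some $\tau^{\pm1}$.
Since $\tau$ lies both in $E$ and in $\sigma E\sigma^{-1}$, the group
$\sigma E\sigma^{-1}$ is the same for all words equivalent to $w$. Hence it
contains all generators of $E$, and so it coincides with $E$. \qed

\subsection{A criterion of uniqueness}
In this subsection $\sigma=(\sigma_1,\dots,\sigma_m)$, $m\leq4$, is a tuple
of elements of $\Sd$, regarded also as a word of special letters. The
\emph{anchor} of $\sigma$ is the word $A_\sigma$ made of the squares of the
transpositions $(1,1\sigma_j)$, for those $j$ for which $1\sigma_j\neq1$,
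completed to four squares by copies of $(1,2)^2$.

\begin{claim}\label{anchor}
If a transitive word $w$ contains $\sigma$ and $A_\sigma$ and has no other
special letters, then $G_w=\Sd$.
\end{claim}

\proof The transpositions of $G_w$ generate a normal subgroup, so the orbit
$B$ of the point $1$ under this subgroup is a block of $G_w$. Each letter
sends $1$ into $B$ and therefore preserves $B$. Hence $B=I_d$, and a
transitive group generated by transpositions is $\Sd$. \qed

\medskip
If $G_w=\Sd$, then, by (\ref{sq}), the class of the word obtained by adding
$n$ squares to $w$ does not depend on these squares. We denote it by
$wh^n$.

\begin{lem}\label{five}
Let $w$ and $w'$ have the same special letters $\sigma$, the same product,
and the same length, and let $G_w=G_{w'}=\Sd$. Then $wh^5\sim w'h^5$.
\end{lem}

\proof Slide the mobile letters to the right and apply Claim \ref{known}.
We get $wh^5\sim\sigma A_\sigma r(\pi)\,q$, where
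$\pi=\alpha(\sigma)^{-1}\alpha(w)$ and $q$ consists of squares, one of
which is the fifth added square. Regard these squares as the edges of a
graph whose vertices are the orbits of $\sigma A_\sigma r(\pi)$. This graph
is connected and is not a tree. By Claim \ref{anchor} and (\ref{sq}), an
edge lying on a circuit can be replaced by an arbitrary one.

Let $q'$ be the corresponding graph for $w'$. We insert the edges of a
spanning tree of $q'$ one by one, each time in place of an edge which lies
on a circuit and has not been inserted before. After that all remaining
edges can be replaced by the remaining edges of $q'$. \qed

\medskip
Fix $\alpha\in\Sd$. The \emph{defect} $\kappa(\sigma)=\kappa(\sigma,\alpha)$
is the least value of $k(w)$ for transitive words $w$ with special letters
$\sigma$ and product $\alpha$. By Claim \ref{known},
$$\kappa(\sigma,\alpha)=l_t(\alpha(\sigma)^{-1}\alpha)+2(o-1),$$
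where $o$ is the number of orbits of $\langle\sigma,\alpha\rangle$. For the
empty set we put $\kappa=-2$. Thus, for permutations of disjoint sets,
\begin{equation}\label{add}
\kappa(\sigma'\oplus\sigma'',\alpha'\oplus\alpha'')
=\kappa(\sigma',\alpha')+\kappa(\sigma'',\alpha'')+2.
\end{equation}

A \emph{step} conjugates one entry of $\sigma$ by a transposition. Two
tuples are \emph{$b$-connected} if they are joined by a sequence of steps
through tuples of defect at most $b$. If $\alpha=\one$, simultaneous
conjugations are also allowed in the sequence.

\begin{claim}\label{lip}
$(i)$ If $\alpha$ or one of the $\sigma_j$ is multiplied by a
transposition, then the defect changes by at most $1$. In particular, a
step changes it by at most $2$.

$(ii)$ If $w\sim w'$ are transitive, then their tuples of special letters
are joined by steps through tuples of defect at most $k(w)$.
\end{claim}

\proof In $(i)$, the multiplication can be compensated by inserting one
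mobile letter, and transitivity is preserved. In $(ii)$, each move either
does not affect the special letters or is a step. \qed

\begin{prop}\label{crit}
Fix $\alpha$, the cycle types of $m\leq4$ special letters, and numbers
$b\leq b'$. Assume that, for these data,
\begin{itemize}
\item[$(i)$] each transitive word with more than $b$ mobile letters has a
redundant square;
\item[$(ii)$] any two tuples of defect at most $b$ are $b'$-connected.
\end{itemize}
Then, for $k\geq b'+20$, all words with these data, with $k$ mobile letters
and with group $\Sd$ define the same element of $\Sigma_d$.
\end{prop}

\proof We may assume that such words exist, so that all defects have the
parity of $k$. Let $\kappa(\sigma)\leq b'$. Adding the anchor and further
squares to a shortest transitive word, we obtain a word $w$ with special
letters $\sigma$, product $\alpha$, group $\Sd$, and $k(w)=k-12$. By Lemma
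\ref{five}, the element $[\sigma]=wh^6$ of $\Sigma_d$ depends only on
$\sigma$. By $(i)$, each word in question defines $[\sigma]$ for some
$\sigma$ of defect at most $b$.

Let $\sigma'$, of defect at most $b'$, be obtained from $\sigma$ by
conjugating $\sigma_j$ by $\tau$. Since
$\tau\tau\sigma_j\sim\tau\sigma_j^{\tau}\tau$, the word $w\tau^2$ is
equivalent to a word $w'$ with special letters $\sigma'$. By Lemma
\ref{five}, $[\sigma]=w'h^5=[\sigma']$. If $\alpha=\one$, simultaneous
conjugation does not change $[\sigma]$ by Claim \ref{known}. It remains to
apply $(ii)$. \qed

\section{Factorizations with four special factors}

\subsection{Closed cycles}
A cycle $Q$ of $\alpha(w)$ is called \emph{closed} for $w$ if it is
invariant under $E_w$. In other words, each mobile letter of each word
equivalent to $w$ is contained in $Q$ or is disjoint from it.

A \emph{cut} of a cycle $Q$ of $\alpha(w)$ is an equivalence
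$w\sim w'\tau$ with $\tau$ mobile and $\tau\subset Q$. It splits $Q$ into
two cycles of $\alpha(w')$, called its \emph{pieces}. They are arcs of $Q$,
and their lengths are the two distances between the points of $\tau$ along
$Q$. Note that $E_{w'}\subset E_w$. If $w'$ is transitive, then
$g(w')=g(w)-1$ by (\ref{RH}).

\begin{lem}\label{nonsep}
Let $w$ be transitive, $k(w)\geq1$, $g(w)\geq1$. Then each closed cycle $Q$
has a cut $w\sim w'\tau$ with $w'$ transitive.
\end{lem}

\proof By Lemma \ref{normal}, $G_w$ permutes the orbits of $E_w$. This
gives a factorization $X=X_w\to Z\to\mathbb P^1$. The map $X\to Z$ is
ramified, since there is a mobile letter. As $g(X)\geq1$, the Riemann --
Hurwitz formula gives $g(X)>g(Z)$. Take a prime $p>|\Omega|$. There is an
unramified $\mathbb Z/p$-covering $\tilde X\to X$ which is not induced from
an unramified $\mathbb Z/p$-covering of $Z$. Let $\tilde w$ be the word of
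local monodromies of $\tilde X\to\mathbb P^1$. Moves on $w$ correspond to
moves on $\tilde w$, and there are $p$ cycles of $\alpha(\tilde w)$ over
$Q$.

Suppose that $w'$ is intransitive for every cut $w\sim w'\tau$ of $Q$. For
such a cut, consider the disc containing $\infty$ and the last branch point
whose complement has monodromy $w'$. The component of its preimage in $X$
corresponding to $Q$ is an annulus, and the other components are discs.
This annulus separates $X$, so the covering $\tilde X\to X$ is trivial over
it. Hence the letter lying over $\tau$ preserves each of the $p$ cycles
over $Q$. Any mobile letter can be carried to the last place, and $Q$ is
closed. Therefore $E_{\tilde w}$ preserves each of these cycles.

Thus two different points lying over one point of $Q$ are never in the same
orbit of $E_{\tilde w}$. By Lemma \ref{normal} and the transitivity of $w$,
the same holds over every point of $\Omega$. So $\mathbb Z/p$ acts freely
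on the set of orbits of $E_{\tilde w}$, and $\tilde X$ is induced from a
$\mathbb Z/p$-covering $\tilde Z\to Z$. The latter is unramified, because
all ramification indices of $\tilde X\to Z$ are less than $p$. This
contradicts the choice of $\tilde X$. \qed

\begin{lem}\label{dich}
Let $w\sim w'\tau$ be a cut of a closed cycle $Q$. Then either both pieces
are closed for $w'$, or $w\sim w''\rho^2$ for some $\rho\subset Q$.
\end{lem}

\proof The set $Q$ is invariant under $E_{w'}$. So if a piece is not
closed, then $w\sim v\rho\tau$, where $\rho$ joins the two pieces. In this
case $Q$ is a cycle of $\alpha(v)$. Among all such expressions for $w$
choose one in which the shorter piece $Q'$ is as short as possible. Let
$Q''$ be the other piece and $\tau=(a,b)$, $a\in Q'$, $b\in Q''$.

Put $u=\alpha(v\rho)$. Carrying $\rho$ to the beginning and sliding it back
gives $v\rho\sim v^{\rho}\rho^{u}$. Since $Q'$ and $Q''$ are cycles of $u$,
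we can repeat this until $\rho=(a',b)$ with $a'\in Q'$. If $a'\neq a$, a
move replaces $\rho,\tau$ by $\tau,(a,a')$. This is again an expression of
the same kind, since $Q$ is a cycle of $\alpha(v)$. But $a$ and $a'$ lie in
the arc $Q'$, so one of the new pieces is shorter than $Q'$. Hence $a'=a$
and $\rho=\tau$. \qed

\begin{lem}\label{onesq}
Let $w$ be transitive, $k(w)\geq3$, $g(w)\geq3$, and let $P$ be a closed
cycle. Then $w\sim w'\tau^2$ for some $\tau\subset P$.
\end{lem}

\proof Suppose not. Applying Lemmas \ref{nonsep} and \ref{dich} three
times, we obtain cuts
$$w\sim w_1\tau_1,\qquad w_1\sim w_2\tau_2,\qquad w_2\sim w_3\tau_3$$
with all $w_i$ transitive and with the pieces of the $i$-th cut closed for
$w_i$. The first cut splits $P$ into $F$ and $Q$, the second one splits $Q$
into $Q'$ and $C$, and the third one splits $Q'$ into $A$ and $B$. We
choose the notation so that $\tau_2$ joins $A$ and $C$.

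The equivalence $w_1\sim w_3\tau_2\tau_3^{\tau_2}$ is another cut of $Q$,
with pieces $A\cup C$ and $B$. By Lemma \ref{dich}, they are closed for
$w_3\tau_2$. Put $E_2=E_{w_3\tau_2}$ and $E_3=E_{w_3\tau_3}$. Then $E_2$
preserves $F$ and $B$, while $E_3$ preserves $F$ and $C$. By Lemma
\ref{normal}, both groups are normalized by the transitive group $G_{w_3}$.
This group contains $c=\alpha(w_3)$, and $F,A,B,C$ are cycles of $c$.

The partitions of $F$ into orbits of $E_2$ and of $E_3$ are invariant under
$c$, so they are partitions of a cyclic group into cosets. Hence
$zE_2E_3=zE_3E_2$ for $z\in F$. By the transitivity of $G_{w_3}$, this
equality holds for all $z\in\Omega$. Take $z\in B$. Then
$zE_2E_3\subset BE_3$ does not meet $C$. On the other hand, $zE_3E_2$ meets
$C$: a conjugate of $\tau_3$ by a power of $c$ sends $z$ into $A$, and a
similar conjugate of $\tau_2$ sends the image into $C$. This is a
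contradiction. \qed

\begin{prop}\label{closed}
If $w$ is transitive, $k(w)\geq5$, $g(w)\geq4$, and $w$ has a closed cycle
$P$, then $w\sim w'\tau^2\tau^2$ for some $\tau$.
\end{prop}

\proof Removing a square contained in $P$ preserves the product and hence
the transitivity. The cycle $P$ remains closed, and the genus drops by one.
So Lemma \ref{onesq} applies twice and gives $w\sim v\tau^2\rho^2$ with
$\tau,\rho\subset P$. Identify $P$ with $\mathbb Z/n$ so that $\alpha(v)$
adds $1$. By (\ref{sq}) we may assume that $\tau=(0,p)$ and $\rho=(0,q)$,
where $0<p\leq q<n$. If $p<q$, replace $\rho$ by $\rho^{\tau}=(p,q)$ and
then by $(0,q-p)$. Euclid's algorithm ends with $\rho=\tau$. \qed

\subsection{Cutting along a longest cycle}

\begin{prop}\label{red4}
Let $w$ be a transitive word with at least four special letters, and let
$f$ be the sum of the numbers of fixed points of the first four of them. If
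$k(w)\geq f/2+14$, then $w\sim w'\tau^2\tau^2$ for some $\tau$. In
particular, $w$ has a redundant square.
\end{prop}

\proof It suffices to find an equivalent word with four equal mobile
letters, since they can be carried to the end. By Lemma \ref{rot}, we may
assume that $\alpha(w)=\one$.

A \emph{division} of a word is its decomposition $uv$ such that $u$
contains exactly two special letters. Among all divisions of all words
equivalent to $w$, choose one, $uv$, for which $\alpha(u)$ has a cycle $P$
of the greatest possible length. Then the following holds.
\begin{itemize}
\item[$(*)$] If $u'v'\sim w$ is a division and $P$ is a cycle of
$\alpha(u')$, then each mobile letter of $u'v'$ is contained in $P$ or is
disjoint from it.
\end{itemize}
Indeed, otherwise we could carry this letter to the point of division and
assign it to the other side. This would join $P$ with another cycle.

Let $P^*$ be a copy of $P$ and $\hat\Omega=\Omega\sqcup P^*$. For a word
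$v'$ on $\Omega$, let $v'^*$ be the word on $(\Omega\setminus P)\cup P^*$
obtained by renaming the points of $P$. Extend all permutations to
$\hat\Omega$ by the identity and put $\hat w=uv^*$. The product
$\alpha(\hat w)$ has the cycles $P$ and $P^*$ and fixes the other points.
(Geometrically, we cut $X_w$ along a component of the preimage of a circle
and glue in two discs.) Let us show that $P$ and $P^*$ are closed for
$\hat w$.

Call a word $y\sim\hat w$ \emph{regular} if its first two special letters
fix $P^*$ pointwise, its other special letters fix $P$ pointwise, and each
mobile letter lies in one of the sets $P$, $P^*$, $\Omega\setminus P$.
Choose a division of a regular word $y$. The mobile letters contained in
$P$ and standing on the right side are disjoint from the supports of all
the remaining letters of that side. The same is true for the mobile letters
contained in $P^*$ and standing on the left side. Transferring these two
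groups of letters to the opposite sides, with their order preserved, we
obtain a word $u'v'^*$, where $u'$ and $v'$ are words on $\Omega$.
Comparing the products, we see that $P$ is a cycle of $\alpha(u')$. Call
$u'v'$ the \emph{projection} of $y$. Another choice of the division changes
it only by interchanges of disjoint mobile letters.

Let $y$ be regular with projection equivalent to $w$, and apply a move to
$y$. Choose the division so that both letters involved are on the same
side. Then either the move interchanges letters with disjoint supports and
does not affect $u'$ and $v'$, or it induces a move inside $u'$ or inside
$v'$. By $(*)$, the new word is regular, and its projection is equivalent
to $w$. By induction, this is so for all words equivalent to $\hat w$. In
particular, $P$ and $P^*$ are closed.

Since $w$ is transitive, each orbit of $\hat w$ contains $P$ or $P^*$, so
there are at most two orbits. For an orbit $C$, let $k_C$ be the number of
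mobile letters in $C$. Let $f_C$ be the contribution of $C$ to $f$; here
the fixed points of the third and fourth special letters lying in $P$ are
regarded as points of $P^*$. Put $n=|C\cap(P\cup P^*)|$. The numbers of
points of $C$ moved by the first four special letters of $\hat w$ add up to
$4|C|-2n-f_C$. For any permutation, $l_t$ is at least half the number of
moved points. Also $l_t(\alpha(\hat w)|_C)\geq n-2$. Therefore (\ref{RH})
gives
$$2g(\hat w|_C)\geq k_C-f_C/2.$$
For one of the orbits the right side is at least $7$. By Proposition
\ref{closed} applied to this orbit, some word equivalent to $\hat w$ has
four equal mobile letters. The same is true for its projection. \qed

\subsection{The uniqueness theorem}

\begin{prop}\label{conn4}
Fix $\alpha\in\Sd$ and four cycle types having altogether $f$ fixed points.
Any two tuples of these types of defect at most $f/2+14$ are
$(f/2+57)$-connected.
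\end{prop}

\proof Call a quadruple of permutations of any set, with a prescribed
product, \emph{low} if its defect is at most $14$ plus half its total
number of fixed points. By Proposition \ref{red4} and Claim \ref{lip},
every quadruple can be brought to a low one by steps during which the
defect never exceeds its initial value. We call this a \emph{descent}.

Number the points so that all cycles of $\alpha$ have the form
$(a,a+1,\dots,b)$, and choose representatives
$\sigma_1^0,\dots,\sigma_4^0$ of the given types with the same property.
For $x=(x_1,\dots,x_4)\in\Sd^4$, let $\kappa(x)$ be the defect of the tuple
$((\sigma_j^0)^{x_j})_j$. Multiplication of an $x_j$ from the right by a
transposition produces a step.

Let $0\leq i\leq d$. After multiplication by at most one transposition,
each of the five permutations $\sigma_j^0$, $\alpha$ splits into a
permutation of $[1,i]$ and a permutation of $[i+1,d]$. These two parts
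define functions $\kappa'_i(p)$ and $\kappa''_i(q)$ in the same way as
above, where $p$ and $q$ are quadruples of permutations of $[1,i]$ and of
$[i+1,d]$. By (\ref{add}) and Claim \ref{lip},
\begin{equation}\label{compare}
|\kappa(p\oplus q)-\kappa'_i(p)-\kappa''_i(q)-2|\leq5.
\end{equation}
The splitting creates at most eight new fixed points in the $\sigma_j^0$.
So if $p$ and $q$ define low quadruples, then
$$\kappa(p\oplus q)\leq (f+8)/2+28+2+5=f/2+39.$$

Define $p_0,\dots,p_d$ once and for all: $p_0$ is empty, and $p_{i+1}$ is
obtained from $p_i\oplus\one$ by a descent for $\kappa'_{i+1}$. Let
$\kappa(x)\leq f/2+14$ and put $q_0=x$. Suppose that we have reached
$p_i\oplus q_i$ with $q_i$ low. In at most four steps we make all entries
of $q_i$ fix the point $i+1$. During these steps $\kappa\leq f/2+47$. By
(\ref{compare}), we now have $\kappa'_{i+1}+\kappa''_{i+1}+2\leq f/2+52$.
Perform a descent on $[i+2,d]$ and the chosen descent on $[1,i+1]$. By
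(\ref{compare}), $\kappa\leq f/2+57$ along the way, and we arrive at
$p_{i+1}\oplus q_{i+1}$ with $q_{i+1}$ low. The process ends at $p_d$,
which does not depend on $x$. \qed

\begin{thm}\label{main4}
Let a type $t$ consist of $k$ transpositions and of cycle types
$t_1,\dots,t_m$, $m\geq4$, some of which may be trivial. Let
$t_1,\dots,t_4$ have altogether $f$ fixed points, and let
$$k\geq f/2+80.$$
Then for each $\alpha\in\Sd$ whose sign is the product of the signs of all
members of $t$ there is exactly one element $s\in\Sigma_d$ of type $t$ with
$\alpha(s)=\alpha$ and $G_s=\Sd$.
\end{thm}

\proof To construct $s$, choose a word $e^0$ of special letters of types
$t_5,\dots,t_m$. By Proposition \ref{red4}, there is a transitive word with
special letters of types $t_1,\dots,t_4$, with product
$\alpha\cdot\alpha(e^0)^{-1}$, and with at most $f/2+14$ mobile letters.
Append to it the anchor, the missing number of squares, and $e^0$.

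For $m=4$ the uniqueness follows from Propositions \ref{crit}, \ref{red4},
and \ref{conn4}.

Let $m>4$. By Proposition \ref{red4}, we can write $s=we\,h^n$, where
$G_{we}=\Sd$, the word $e$ consists of special letters of types
$t_5,\dots,t_m$, and $w$ has four special letters and at most $f/2+14$
mobile letters. We first make $w$ transitive.

Define the \emph{excess} of a union $D$ of orbits of $w$ as the number of
mobile letters in $D$ minus half the total number of fixed points of the
four special letters in $D$. Arrange the orbits $C_1,\dots,C_r$ in order of
non-increasing excess. Each set $C_{i+1}\cup\dots\cup C_r$ has excess at
most $14$: either all its orbits have non-positive excess, or all the
preceding orbits have positive excess. We transform
$D_i=C_1\cup\dots\cup C_i$ successively into a single orbit of excess at
most $14$. To do this, if $i>1$, we transfer to $w$ one of the $n$ spare
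squares, chosen so as to join $D_{i-1}$ with $C_i$. Then we apply
Proposition \ref{red4} to $w|_{D_i}$ as many times as necessary and return
the redundant squares to the spare ones. The group $G_{we}$ remains equal
to $\Sd$. Before each transfer we have $k(w)\leq f/2+28$, so a spare square
is available.

At the end $w$ is transitive and $k(w)\leq f/2+14$. Turn four spare squares
into the anchor. By Claim \ref{anchor}, we obtain $s=z\cdot e$, where $z$
has four special and $k$ mobile letters and $G_z=\Sd$.

Any such $z$ has a redundant square, whose value can be an arbitrary
transposition $\tau$. Put this square before a letter $g$ of $e$, replace
$\tau\tau g$ by $\tau g^{\tau}\tau$, and slide both mobile letters back. We
get a decomposition of the same kind in which $g$ is replaced by $g^{\tau}$
and the other letters of $e$ are unchanged. Repeating this, we reach
$s=z^0\cdot e^0$. The product of $z^0$ is determined by $\alpha$, so $z^0$
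is unique by the case $m=4$. \qed

\section{Factorizations with three semiregular factors}

\subsection{Lifts to the affine symmetric group}
Let $n_1,n_2,n_3\geq2$ satisfy \emph{Harvey's condition}: there are
integers $a_j$ such that
\begin{equation}\label{harvey}
\gcd(a_j,n_j)=1,\qquad \frac{a_1}{n_1}+\frac{a_2}{n_2}+\frac{a_3}{n_3}=0.
\end{equation}
In this section all words have product $\one$ and three special letters,
and all cycles of the $j$-th special letter have length $n_j$. A
\emph{triple} is such a word without mobile letters. None of
$(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ satisfies (\ref{harvey}). Hence
$\sum1/n_j\leq1$, and every transitive triple has positive genus. Let $N$
be the least common multiple of the $n_j$. The rotations of
$\frac1N\mathbb Z/\mathbb Z$ by $-a_j/n_j$ form a transitive triple, which
we denote by $\zeta$.

The group of permutations of coordinates and integral translations acts on
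$\mathbb R^{\Omega}$ from the right. It permutes the \emph{walls}
$x_a-x_b=n$, $n\in\mathbb Z$, and the \emph{alcoves}, that is, the
components of the complement of the walls. Such a wall, and the reflection
in it, are said to lie \emph{over} $(a,b)$. The \emph{distance} between two
alcoves is the number of walls separating them; it equals the length of a
shortest gallery joining them. If the wall of a reflection $t$ separates
$D$ from $D'$, then $Dt$ is closer to $D'$ than $D$ is (see
\cite[Chapter 4]{Hum}).

A lift of a permutation $g$ is $g$ followed by the translation by an
integral vector. The sum of the coordinates of this vector over a cycle of
$g$ is the \emph{shift} along this cycle. A \emph{lift of a word} consists
of lifts of its letters such that their product is $\one$, the $j$-th
special letter has shift $a_j$ along each cycle, and the mobile letters
have zero shifts. Thus the mobile letters become reflections. Moves are
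applied to lifted words as before.

\begin{lem}\label{lift}
$(i)$ Each word has a lift.

$(ii)$ Each lifted special letter preserves some alcove.

$(iii)$ If the letters of a lift of a transitive triple preserve the same
alcove, then the triple is isomorphic to $\zeta$.
\end{lem}

\proof $(i)$ We may assume that the word $g_1\dots g_n$ is transitive. Lift
its letters with the required shifts. By (\ref{harvey}), their product is
the translation by a vector with zero sum of coordinates. The translation
part of the $i$-th letter may be changed by any vector of
$\mathbb Z^{\Omega}(g_i-1)$. This changes the product by any vector of
$\mathbb Z^{\Omega}(g_i'-1)$, where $g_i'=g_i^{g_{i+1}\cdots g_n}$. Since
the $g_i'$ generate a transitive group, these lattices add up to the
lattice of all integral vectors with zero sum.

$(ii)$ The $j$-th special letter followed by subtraction of $a_j/n_j$ from
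all coordinates has zero shifts, and so it has a fixed point $x$. Along
each cycle the coordinates of $x$ decrease by $a_j/n_j$ modulo $1$, hence
they are distinct modulo $1$. Adding a general constant on each cycle, we
get a fixed point lying in an alcove. This alcove is preserved.

$(iii)$ The points of an alcove whose coordinates are equally spaced modulo
$1$ form a line parallel to $(1,\dots,1)$. The $j$-th letter preserves this
line. It translates the line by $a_j/n_j$ in each coordinate, because its
$n_j$-th power adds $a_j$ to all coordinates. Reading the coordinates of a
point of the line modulo $1$, we identify the triple with the rotations by
$-a_j/n_j$. \qed

\subsection{Foldings}
A \emph{frame} for a sequence $g_1,\dots,g_n$ of lifted letters is a
sequence of alcoves $D_1,\dots,D_n$ such that $D_ig_i=D_i$ if $g_i$ is
special, and $D_i$ has a facet on the wall of $g_i$ if $g_i$ is mobile.
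Frames exist by Lemma \ref{lift}. The \emph{length} of a frame is the sum
of the distances between $D_i$ and $D_{i+1}$, $1\leq i<n$.

\begin{lem}\label{fold}
Let a lifted word $w$ consist of letters $g_1,\dots,g_n$ having a frame of
length $L$ and of one more mobile letter $t$. Then $w\sim w't'^2$, where
$w'$ has a frame of length at most $L$.
\end{lem}

\proof We use induction on $L$. Let $t_i$, $0\leq i\leq n$, be the value of
$t$ when it is slid to the place after $g_i$ (to the beginning if $i=0$),
and let $H_i$ be its wall. Then $H_i=H_{i-1}g_i$ and $g_1\cdots g_n=t_0$.

If $t_i=g_i$ for some mobile $g_i$, we have a square. Deleting $D_i$ does
not increase the length of the frame, and we are done.

If $H_i$ separates $D_i$ from $D_{i+1}$, carry $t_i$ to the beginning. If
$H_0$ separates $D_i$ from $D_{i+1}$, carry $t_0$ to the place after $g_i$.
In both cases $g_1,\dots,g_i$ are conjugated by the reflection in the
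separating wall. Reflecting $D_1,\dots,D_i$, we obtain a shorter frame, and
the inductive assumption applies.

Suppose that none of this occurs. Then all $D_i$ lie in one half-space
$H_0^+$ bounded by $H_0$. Put $H_i^+=H_{i-1}^+g_i$. If
$D_i\subset H_{i-1}^+$, then $D_ig_i\subset H_i^+$. The wall $H_i$ does not
separate $D_ig_i$ from $D_i$, nor $D_i$ from $D_{i+1}$. By induction on
$i$, we get $D_n\subset H_n^+=H_0^+t_0$. But this half-space is opposite to
$H_0^+$, a contradiction. \qed

\medskip
Repeated application of Lemma \ref{fold} gives

\begin{cor}\label{pair}
Each word is equivalent to a triple followed by squares. In particular, the
number of its mobile letters is even.
\end{cor}

\begin{lem}\label{alt}
Let $\tilde\sigma$ be a lift of a triple $\sigma$ with a frame of length
$L$, and let $T$ be a set of transpositions invariant under conjugation by
$G_\sigma$. Then at least one of the following holds.
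\begin{itemize}
\item[$(a)$] For some reflection $t$ over an element of $T$ we have
$\tilde\sigma t^2\sim\tilde\sigma't'^2$, where $\tilde\sigma'$ has a frame
of length less than $L$.
\item[$(b)$] There is a point $x$ lying on no wall over $T$ such that each
function $x_a-x_b$, $(a,b)\in T$, is constant on the orbit of $x$ under
$G_{\tilde\sigma}$.
\end{itemize}
If $T$ consists of all transpositions and $L>0$, then $(a)$ holds.
\end{lem}

\proof Suppose that the wall of a reflection $t$ over $T$ separates $D_i$
from $D_{i+1}$. A shortest gallery from $D_i$ to $D_{i+1}$ crosses it,
passing from an alcove $Dt$ to $D$. Put $t^2$ after the $i$-th letter and
carry the first $t$ to the beginning. The other four letters have the frame
$D_1t,\dots,D_it,D,D_{i+1},\dots,D_3$ of length $L-1$. So $(a)$ follows
from Lemma \ref{fold}.

Otherwise $D_1,D_2,D_3$ lie in one component of the complement of the walls
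over $T$, and this component is invariant under $G_{\tilde\sigma}$. Its
image under the linear map $x\mapsto(x_a-x_b)_{(a,b)\in T}$ is a bounded
convex set on which $G_{\tilde\sigma}$ acts by affine transformations. A
point of the component lying over the barycentre of this set satisfies
$(b)$. \qed

\begin{lem}\label{merge}
If a triple $\sigma$ has two orbits and $\tau$ joins them, then
$\sigma\tau^2\sim\sigma'\tau'^2$ with $\sigma'$ transitive.
\end{lem}

\proof Call a lifted word \emph{large} if the normal closure of its mobile
letters in its group is infinite. This property is invariant under moves.

Let us show that $\sigma\tau^2$ has a large lift. Let $\Omega_1,\Omega_2$
be the orbits, $\tau=(a,b)$, $a\in\Omega_1$. Choose any lift of $\sigma$
and any reflection $t$ over $\tau$. The curve $X_1$ defined by
$\sigma|_{\Omega_1}$ has positive genus, so there is a non-zero
homomorphism $u:\pi_1(X_1)\to\mathbb Z$. The corresponding covering gives
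lifts of the three permutations of $\Omega_1$ with zero shifts and with
product $\one$. Adding their translation parts to those of the chosen lift,
we obtain a second lift of $\sigma$. A loop $\gamma$ in the punctured base
whose monodromy fixes $a$ and $b$ changes $x_a-x_b$ by a constant. The
constants for the two lifts differ by the value of $u$ on the loop over
$\gamma$ starting at $a$. Such loops form a subgroup of finite index in
$\pi_1(X_1)$. Hence the constant is non-zero for some $\gamma$ and for one
of the two lifts. For this lift, $t$ and $t^{\gamma}$ are reflections in
different parallel walls, and they generate an infinite group.

Among the words $\sigma'\tau'^2\sim\sigma\tau^2$, their large lifts
$\tilde\sigma't^2$, and the frames of $\tilde\sigma'$, choose a combination
with the shortest frame. Suppose that $\sigma'$ is intransitive. Then it
has two orbits, again denoted by $\Omega_1,\Omega_2$, joined by $\tau'$.
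Apply Lemma \ref{alt} to the set $T$ of conjugates of $\tau'$ under
$G_{\sigma'}$.

Any reflection over $T$ is obtained from $t$ by conjugation by
$G_{\tilde\sigma'}$ and by adding an integer to all coordinates indexed by
$\Omega_1$. The last operation commutes with $G_{\tilde\sigma'}$. So the
word stays large when $t$ is replaced by such a reflection, and case $(a)$
contradicts our choice.

In case $(b)$, let $\varphi=x_a-x_b-n$, $a\in\Omega_1$, $b\in\Omega_2$,
define the wall of $t$. All transforms of $\varphi$ by $G_{\tilde\sigma'}$
have the same form, and they take the same value at the point $x$.
Subtracting this value from the coordinates indexed by $\Omega_1$, we get a
point fixed by all conjugates of $t$ under $G_{\tilde\sigma'}$. These
conjugates generate the normal closure of $t$, which is therefore finite.
This is again a contradiction. \qed

\subsection{The uniqueness theorem}

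\begin{prop}\label{red3}
Each transitive word $w$ with $k(w)\geq6$ has a redundant square.
\end{prop}

\proof Suppose not. By Corollary \ref{pair}, $w$ is equivalent to a triple
$\sigma$ followed by at least three squares. Choose this expression so that
$\sigma$ has an orbit $C$ of the least possible size.

Assume that there are at least two other orbits. Then we can obtain a
square joining two of them. Indeed, if there is none, take squares joining
two of these orbits with $C$, make them share a point of $C$ by (\ref{sq}),
and conjugate one by the other. Hence, by Lemma \ref{merge}, we may assume
that there is at most one orbit besides $C$.

If there is such an orbit, let $\tau_0^2$ join it with $C$. Each point
outside $C$ is joined with a point of $C$ by a conjugate of $\tau_0$ under
$G_\sigma$. The other squares do not belong to
$\langle G_\sigma,\tau_0\rangle$, since they are not redundant. Conjugating
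them by these conjugates of $\tau_0$, we bring their points into $C$ one
after the other. So in any case we have two squares $\tau^2,\rho^2$
contained in $C$.

Among all expressions in which $C$ is an orbit of the triple and contains
two squares, all lifts of $\sigma|_C$, and all their frames, choose a
combination with the shortest frame. Keeping $\sigma$ and the other squares
fixed, consider all pairs $(\tau,\rho)$ obtainable by conjugating one of
the two squares by the other one or by an element of $G_\sigma$. Let $T$ be
the set of transpositions occurring in these pairs. Apply Lemma \ref{alt}
to $\sigma|_C$. Case $(a)$ is impossible: by the minimality of $|C|$, the
new triple would be transitive on $C$, and it would have a shorter frame.

So we have a point $x$ as in $(b)$. For $(a,b)\in T$, the fractional part
$\delta(a,b)$ of $x_b-x_a$ is positive and is invariant under $G_\sigma$.
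Choose the pair $(\tau,\rho)$ and the orderings of the points of $\tau$ and
$\rho$ so that $\delta(\tau)+\delta(\rho)$ is minimal. We may assume that
$\tau=(a,b)$, $\rho=(a,b')$, and $\delta(a,b)\leq\delta(a,b')$. We have
$b\neq b'$, since there is no redundant square. Then $\rho$ can be replaced
by $\rho^{\tau}=(b,b')$, and
$\delta(b,b')=\delta(a,b')-\delta(a,b)<\delta(\rho)$. This is a
contradiction. \qed

\begin{prop}\label{conn3}
Let $\alpha=\one$. Any two tuples in $\Sd$ of the given three cycle types
and of defect at most $4$ are $6$-connected.
\end{prop}

\proof A triple with $o$ orbits has defect $2(o-1)$. By Lemma \ref{merge},
Claim \ref{lip}, and (\ref{add}), any two of its orbits can be
\emph{merged} by steps during which the defect does not exceed this value.
Together with Corollary \ref{pair}, this shows that each tuple of defect at
most $4$ is $4$-connected with a transitive triple.

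Given a transitive triple, lift it and apply case $(a)$ of Lemma \ref{alt}
repeatedly, with $T$ the set of all transpositions, as long as the triple
remains transitive. The defect stays at most $2$. By Lemma \ref{lift}, we
arrive either at $\zeta$ or at a triple with two orbits. In the second case
we apply the same procedure to one of the orbits. If it splits, we merge
one of its parts with the remaining orbit and continue with the other part.
The treated orbit gets smaller each time. Hence each transitive triple is
$4$-connected with $\zeta\oplus\sigma'$, where $\sigma'$ is transitive or
empty.

Put $\zeta_1=\zeta$, and let $\zeta_{i+1}$ be a fixed result of merging the
orbits of $\zeta_i\oplus\zeta$. By the above and (\ref{add}), a triple
$\zeta_i\oplus\sigma'$ with $\sigma'$ transitive is $6$-connected with
$\zeta_{i+1}\oplus\sigma''$, where $\sigma''$ is transitive or empty. So
all tuples in question are $6$-connected with $\zeta_{d/N}$. \qed

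\begin{thm}\label{main3}
Let $n_1,n_2,n_3$ divide $d$ and satisfy {\rm (\ref{harvey})}. Let $t$
consist of the three cycle types $[n_j,\dots,n_j]$ without fixed points and
of an even number $k\geq26$ of transpositions. Then there is exactly one
element $s\in\Sigma_d$ of type $t$ with $\alpha(s)=\one$ and $G_s=\Sd$.
\end{thm}

\proof Such an element is given by $\zeta_{d/N}$ followed by its anchor and
further squares. The uniqueness follows from Proposition \ref{crit} with
$b=4$ and $b'=6$, by Corollary \ref{pair} and Propositions \ref{red3} and
\ref{conn3}. \qed

\section{Hurwitz spaces}

\subsection{Irreducibility theorems}
By \cite[Proposition 3.5]{Ku}, the irreducible components of the Hurwitz
space of degree $d$ coverings of $\mathbb P^1$ correspond bijectively to
the elements $s\in\Sigma_d$ with $\alpha(s)=\one$, taken up to simultaneous
conjugation. The coverings in the component of $s$ have the type of $s$ and
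Galois group $G_s$. Therefore Theorems \ref{main4} and \ref{main3} give the
following two theorems.

\begin{thm}\label{H1}
Let $t$ consist of $k$ transpositions and of arbitrary cycle types
$t_1,\dots,t_m$, $m\geq4$, some of which may be trivial, and let the total
ramification $k+\sum l_t(t_j)$ be even. Let $t_1,\dots,t_4$ have altogether
$f$ fixed points. If $k\geq f/2+80$, then $\HUR_{d,t}^{\Sd}(\mathbb P^1)$
is non-empty and irreducible.
\end{thm}

\begin{thm}\label{H2}
If $t$ is as in Theorem {\rm \ref{main3}}, then
$\HUR_{d,t}^{\Sd}(\mathbb P^1)$ is non-empty and irreducible.
\end{thm}

Condition (\ref{harvey}) holds, for example, for $(3,3,3)$, $(2,4,4)$,
$(2,3,6)$, for $(n,n,n)$ with $n$ odd, and for $(p,q,pq)$ with $p$ and $q$
coprime.

\begin{rem}{\rm As a bound in terms of $f$, the bound in Theorem \ref{H1}
is best possible up to the additive constant. Indeed, let $m=4$ and let
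$t_1,\dots,t_4$ be types of involutions. Then the genus of a covering
satisfies $2g-2=k-f/2$, so the space is empty if $k<f/2-2$. For these types
the theorem says that the space is non-empty and irreducible for all
$g\geq41$, whatever the degree is.}
\end{rem}

\subsection{Coverings of orbifolds}
Consider $\mathbb P^1$ as an orbifold with cone points of orders
$n_1,\dots,n_m\geq2$. A \emph{simple covering} of this orbifold is a
covering of $\mathbb P^1$ such that all ramification indices over the
$j$-th cone point are equal to $n_j$ and all other branch points are
simple.

\begin{cor}
Let either $m\geq4$, or $m=3$ and {\rm (\ref{harvey})} hold. For any $d$
and any $k\geq80$, the Hurwitz space of simple degree $d$ coverings with
cone orders $n_1,\dots,n_m$, with Galois group $\Sd$, and with $k$ simple
branch points has at most one irreducible component.
\end{cor}

If $m=3$ and (\ref{harvey}) fails, as it does for $(2,3,7)$, then our
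results give only the bound $k\geq d/2+80$ of Theorem \ref{H1}. We do not
know whether a bound independent of $d$ holds in this case.

\end{document}
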